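\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\del}{{\delta}}
\newcommand{\gam}{{\gamma}}
\newcommand{\vr}{{\varrho}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\ka}{{\kappa}}
\newcommand{\la}{{\lambda}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}

\begin{document}
\title{Nonconventional averaging under summable mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

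\begin{abstract}\noindent
We study the slow motion $\frac{dX^\ve(t)}{dt}=\ve B(X^\ve(t),\xi(q_1(t)),\dots,\xi(q_\ell(t)))$ and its discrete time analogue. We prove that its normalized deviation from the averaged motion is asymptotically Gaussian as soon as certain $L^1$ mixing coefficients are summable. In particular, summable absolute regularity coefficients suffice for every $\ell$, in every dimension, and for $B$ merely measurable in the fast variables. No slower rate does. Under the same absolute regularity condition we find the limit on the time scale $\ve^{-2}$ when the averaged vector field vanishes. This limit need not be a Markov process.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Ergodic averages of products $f_1(F^{q_1(n)}\omega)\cdots f_\ell(F^{q_\ell(n)}\omega)$, in which one system is observed at several times at once, came from the study of multiple recurrence and are known as nonconventional (see \cite{Fu} and \cite{Be}). Kifer and Varadhan \cite{KV} proved a functional central limit theorem for such expressions, and Kifer \cite{Ki} carried the subject over to averaging. He considered the slow motions
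\begin{equation}\label{1.1}
X^\ve(n+1)=X^\ve(n)+\ve B\big(X^\ve(n),\xi(q_1(n)),\dots,\xi(q_\ell(n))\big)
\end{equation}
and
\begin{equation}\label{1.2}
\frac{dX^\ve(t)}{dt}=\ve B\big(X^\ve(t),\xi(q_1(t)),\dots,\xi(q_\ell(t))\big),
\end{equation}
where $\xi$ is a mixing process, the first $k$ functions $q_i$ are linear and the others grow faster. For times of order $1/\ve$ the slow motion follows the flow of an averaged vector field $\bar B$. The main result of \cite{Ki}, Theorem 2.2 there, says that the deviation from this flow, divided by $\sqrt\ve$, is asymptotically Gaussian. For $\ell=1$ this goes back to Khasminskii \cite{Kh1}.

For a bounded stationary sequence the classical central limit theorem needs only summable mixing coefficients \cite{Ib}, and this is the true borderline (see \cite{Da} and \cite{DMR}). The nonconventional results ask for much more. Let $\xi$ take values in $\bbR^\wp$, let $B$ be $\ka$-H\"older in the fast variables and put $\vr=(\ell-1)\wp$. Suppose that the absolute regularity coefficients $\be(n)$ are of order $n^{-a}$. The usual comparison of mixing coefficients then gives the conditions of \cite{Ki} only for $a>8\vr/\ka$. It gives those of \cite{KV}, where there is no slow variable, only for $a>\max(2,\vr/\ka)$. Later work on sums went in other directions. The papers \cite{HK} and \cite{Ha2} admit more general polynomial times, the latter under $\phi$-mixing of order $n^{-a}$ with $a>4$, and \cite{Ha1} gives rates of convergence under exponential $\phi$-mixing. The strong approximations in averaging from \cite{Ki2} and \cite{FK} concern $\ell=1$. We know of no earlier improvement of the nonconventional averaging theorem itself.

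In this paper we bring that theorem down to the classical borderline. We replace the weighted $L^p$ conditions of \cite{Ki} by plain summability in $L^1$, and we replace two derivatives of $B$ in the slow variable by a Lipschitz condition. The new assumption is implied by the one in \cite{Ki}. It is also implied by $\sum_n\be(n)<\infty$, with no regularity of $B$ in the fast variables. We show that no slower rate suffices, and that strong mixing cannot take the place of absolute regularity.

We then turn to a question from Remark 2.3 of \cite{Ki}. If $\bar B\equiv0$, the natural time scale is $\ve^{-2}$, and for $\ell=1$ the limit on this scale is a diffusion \cite{Kh2}, \cite{Bor}. Kifer indicated that this persists when $B$ is centered in its last argument, and he left the general case open. We prove, for $\sum_n\be(n)<\infty$ and smooth $B$, that the limit always exists. It is a composition of infinitely many correlated Brownian flows, and in general it is neither a Markov process nor a semimartingale.

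The decomposition of $B$ and the alignment of its linear terms by their latest time are taken from \cite{KV}. The use of $L^1$ conditions and of blocks of length $o(\sqrt N)$ is familiar for stationary sequences (see \cite{DMR} and \cite{DR}). On the longer time scale we use perturbed test functions \cite{Kus} and Kunita's idea of proving convergence of whole flows \cite{Ku1}, \cite{Ku}.

\section{Preliminaries and main results}\label{sec2}

Let $\xi(t)$, $t\ge0$ or $t=0,1,\dots$, be a measurable $\bbR^\wp$-valued process on a probability space $(\Omega,\cF,Pr)$ with a filtration $\cF_t$, $t\in\bbR$. The functions $0\le q_1\le\dots\le q_\ell$ are nondecreasing, and $q_i(t)=\al_it$ for $i\le k$, where $1\le k\le\ell$ and $0<\al_1<\dots<\al_k$. For $i>k$ and all $w>0$ we require, as in \cite{Ki}, that
\begin{equation}\label{2.1}
q_i(t+w)-q_i(t)\to\infty\quad\mbox{and}\quad q_i(wt)-q_{i-1}(t)\to\infty\quad\mbox{as }t\to\infty.
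\end{equation}
In discrete time the $q_i$ are integer valued and the first limit is required only for $w=1$. In this case we extend all $q_i$ by $q_i(t)=q_i([t])$ and interpolate $X^\ve$ linearly.

Fix $\la\in(1,2]$ smaller than all $\al_{i+1}/\al_i$, $i<k$, and put $q_0=0$. Then for some $c,C>0$ and all $t\ge s\geq0$,
\begin{equation}\label{2.2}
q_i(t)-q_i(s)\ge c(t-s)-C\quad\mbox{and}\quad q_i(t)-q_{i-1}(\la t+2)\ge ct-C.
\end{equation}
For $i>k$ the second inequality follows from the first and (\ref{2.1}) by inserting $q_i(t/2)$.

The Borel function $B:\bbR^d\times\bbR^{\ell\wp}\to\bbR^d$ is assumed to satisfy
\begin{equation}\label{2.3}
|B(x,y)|\le K\quad\mbox{and}\quad|B(x,y)-B(x',y)|\le K|x-x'|.
\end{equation}
We are given a probability measure $\mu$ on $\bbR^\wp$ and measures $\mu_w$ on $\bbR^{2\wp}$ with both marginals $\mu$. They play the role of the laws of $\xi(t)$ and $(\xi(t),\xi(t+w))$ in the stationary regime. Write $B=\bar B+B_1+\dots+B_\ell$, where $\bar B(x)=\int B(x,y)d\mu^\ell(y)$ and
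\[
B_i(x,y_1,\dots,y_i)=\int B\,d\mu(y_{i+1})\cdots d\mu(y_\ell)-\int B\,d\mu(y_i)\cdots d\mu(y_\ell).
\]
Thus $\int B_i\,d\mu(y_i)=0$. Let $b(x,t)$ and $b_i(x,t)$ denote $B$ and $B_i$ evaluated at $y_j=\xi(q_j(t))$.

\begin{assumption}\label{ass}
(i) Let $w_1,\dots,w_r$ be fixed, and let $t_1,\dots,t_r\to\infty$ so that all their mutual distances tend to infinity. Then the joint law of the pairs $(\xi(t_j),\xi(t_j+w_j))$ converges to $\mu_{w_1}\times\dots\times\mu_{w_r}$. The convergence is weak if all functions $B(x,\cdot)$ are continuous, and in total variation otherwise.

(ii) There is a nonincreasing integrable function $\gam:[0,\infty)\to(0,\infty)$ such that for all $i,x,t$,
\begin{equation}\label{2.4}
\begin{aligned}
\|E(b_i(x,t)|\cF_{q_i(t)-r})\|_1&\le\gam(r),&&0\le r\le t,\\
\|b_i(x,t)-E(b_i(x,t)|\cF_{q_i(t)+r})\|_1&\le\gam(r),&&r\ge0.
\end{aligned}
\end{equation}
\end{assumption}

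Next we describe the covariances. For $i,j\le k$ let $\nu^{ij}_w$ be the following law of $(y_1,\dots,y_i,y'_1,\dots,y'_j)$. Each pair $(y_{i'},y'_{j'})$ with $\al_{i'}/\al_i=\al_{j'}/\al_j=\tau$ has the law $\mu_{\tau w}$, every other variable has the law $\mu$, and these pairs and single variables are independent. Set
\begin{equation}\label{2.5}
\begin{aligned}
a_{ij}(x,x';w)&=\int B_i(x,y)\otimes B_j(x',y')\,d\nu_w^{ij},\\
D_{ij}(x,x')&=\frac1{\al_i\al_j}\int a_{ij}(x,x';w)\,\mathfrak m_{ij}(dw).
\end{aligned}
\end{equation}
In continuous time $\mathfrak m_{ij}$ is the Lebesgue measure. In discrete time it is $g$ times the counting measure on $g\bbZ$, where $g=\gcd(\al_i,\al_j)$. For $i>k$ put $\al_i=1$ and $D_{ij}=D_{ji}=0$ for $j\ne i$. For such $i$ put also $D_{ii}=0$ in continuous time, and $D_{ii}(x,x')=\int B_i(x,y)\otimes B_i(x',y)d\mu^i(y)$ in discrete time.

Fix $\cT>0$ and $X^\ve(0)=x_0$. Let $\bar Z$ solve $d\bar Z/dt=\bar B(\bar Z)$, $\bar Z(0)=x_0$. For a continuous path $z:[0,\cT]\to\bbR^d$ set
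\[
G_z^\ve(t)=\ve^{-1/2}\int_0^t\big(b(z(s),s/\ve)-\bar B(z(s))\big)ds,\qquad
Q^\ve(t)=\frac{X^\ve(t/\ve)-\bar Z(t)}{\sqrt\ve}.
\]
Weak convergence of processes always refers to the uniform topology on $[0,\cT]$.

\begin{theorem}\label{thmA}
Suppose that (\ref{2.1}), (\ref{2.3}) and Assumption \ref{ass} hold, in discrete or in continuous time.

(i) Jointly for any finite set of paths $z$, the processes $G^\ve_z$ converge weakly as $\ve\to0$ to centered Gaussian processes $G_z$ with
\begin{equation}\label{2.6}
E\,G_z(s)\otimes G_{z'}(t)=\sum_{i,j=1}^\ell\int_0^{\min(\al_is,\al_jt)}D_{ij}\big(z(u/\al_i),z'(u/\al_j)\big)du.
\end{equation}

(ii) If $\bar B$ is differentiable at $\bar Z(t)$ for almost all $t$, then $Q^\ve$ converges weakly to the Gaussian process $Q^0$ which solves
\begin{equation}\label{2.7}
Q^0(t)=G_{\bar Z}(t)+\int_0^t\nabla\bar B(\bar Z(s))Q^0(s)ds.
\end{equation}
\end{theorem}

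In the arXiv version of \cite{Ki} the covariance is written as a single integral up to $\min(s,t)$. That form would force independent increments, and (\ref{2.6}) should be used in its place.

We now compare Assumption \ref{ass} with more familiar conditions. Up to notation, the coefficients of \cite{Ki} are
\begin{gather*}
\eta_{p,w}(n)=\sup_{t,g}\Big\|E\big(g(\xi(t+n),\xi(t+n+w))|\cF_t\big)-\int g\,d\mu_w\Big\|_p,\\
\zeta_q(n)=\sup_t\|\xi(t)-E(\xi(t)|\cF_{t+n})\|_q,
\end{gather*}
where $g$ runs over the unit ball of bounded $\ka$-H\"older functions.

Whenever we speak of absolute regularity, $\cF_t=\sigma(\xi(s),s\le t)$, the paths of $\xi$ are right continuous with left limits, and $P$ is a stationary law on paths with marginals $\mu$ and $\mu_w$. We set
\[
\be(r)=\sup_{t\ge0}E\,d_{TV}\big(\mbox{law of }\xi(t+r+\cdot)\mbox{ given }\cF_t,\ P\big).
\]
This function is nonincreasing. For stationary $\xi$ it is the usual absolute regularity coefficient \cite{Br}. The definition also allows Markov processes with a noninvariant initial law.

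\begin{proposition}\label{prop}
Under (\ref{2.1}) and (\ref{2.3}), Assumption \ref{ass} holds in each of the following cases.

(a) $B$ is $\ka$-H\"older in $y$ uniformly in $x$, $\sup_tE|\xi(t)|^2<\infty$, and for some $p\ge2$ with $p>\vr$ we have $\eta_{p,w}(n)\to0$ for all $w\ge0$ and
\begin{equation}\label{2.8}
\sum_n\big(\eta_{p,0}(n)^{p\ka/(p\ka+\vr)}+\zeta_1(n)^\ka\big)<\infty.
\end{equation}

(b) $\sum_n\be(n)<\infty$.

(c) $\xi$ is stationary with summable strong mixing coefficients, and $B$ is a finite sum of terms $v(x)g_1(y_1)\cdots g_\ell(y_\ell)$ with $v$ bounded Lipschitz and $g_i$ bounded Borel. Here $\xi$ is to be replaced by the vector of all the processes $g_i(\xi)$.
\end{proposition}

Assumption 2.1 of \cite{Ki} requires $p>\max(2,\vr/\ka)$, a moment of order greater than $4$ (used there uniformly in time), and
\[
\sum_nn\big(\eta_{p,0}(n)^{1-\vr/(p\theta)}+\zeta_q(n)^\del\big)<\infty\quad\mbox{with }\theta,\del<\ka.
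\]
Since $p\ka/(p\ka+\vr)\geq1-\vr/(p\theta)$, it implies (a). Hence Theorem \ref{thmA} contains Theorem 2.2 of \cite{Ki} and its applications to dynamical systems. Case (c) covers counts of multiple recurrences under exactly the condition of \cite{Ib}.

The next result shows that (b) is sharp in two respects. In it time is discrete, $q_i(n)=in$, $\bar B=0$, and $B$ is a bounded Lipschitz function of $y$ alone.

\begin{theorem}\label{thmS}
(i) Let $g(n)\le1$ decrease to $0$ with $\sum_ng(n)=\infty$. There is a stationary process with $\be(n)\le2g(n)$, and a function $B$, for which $Q^\ve(1)$ is not tight.

(ii) For each $a>0$ there are identically distributed bounded vectors $\xi(n)$, whose strong mixing and even maximal correlation coefficients are $O(n^{-a})$, and a function $B$ with $\ell=2$, for which $Q^\ve(2)-Q^\ve(1)$ is not tight.
\end{theorem}

Now let $\bar B\equiv0$ and $V^\ve(t)=X^\ve(t/\ve^2)$. Suppose that $\sum_n\be(n)<\infty$ and that $B$ has bounded derivatives in $x$ up to the third order. Let $W(t,x)$ be the Gaussian field $G_z(t)$ for the constant paths $z\equiv x$. It is not Brownian in $t$ in general. However, the intervals $[\al_is,\al_i\la s]$, $i\le k$, are disjoint. So by (\ref{2.6}) the increments of $W$ \emph{within} $[s,\la s]$ are those of a Brownian vector field with covariance $A=\sum_i\al_iD_{ii}$.

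Let $\nu_w$ be the law of $(y,y')\in\bbR^{2\ell\wp}$ under which the pairs $(y_i,y_i')$ are independent and have the following laws: $\mu_{\al_iw}$ if $i\le k$; $\mu\times\mu$ if $i>k$ and $w\ne0$; and $\mu_0$ if $i>k$ and $w=0$. Different $B_i$ are orthogonal under $\nu_w$, so (\ref{2.5}) gives the first of the formulas
\begin{equation}\label{2.9}
\begin{aligned}
A(x,x')&=\int_{-\infty}^\infty dw\int B(x,y)\otimes B(x',y')\,d\nu_w,\\
\Gamma(x)&=\int_0^\infty dw\int\nabla_xB(x,y')B(x,y)\,d\nu_w.
\end{aligned}
\end{equation}
The second one defines $\Gamma$. In discrete time the outer integrals are sums over $w\in\bbZ$ and over $w\ge1$, respectively. Since $d_{TV}(\mu_w,\mu\times\mu)\le2\be(|w|)$, the function $A$ has bounded derivatives up to order three in each variable, and $\Gamma$ up to order two. Therefore (see \cite{Ku}, Theorems 3.4.1 and 4.6.5) for $0<s\le t\le\la s$ the It\^o equation
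\begin{equation}\label{2.10}
\phi_{s,t}(x)=x+\int_s^tW(du,\phi_{s,u}(x))+\int_s^t\Gamma(\phi_{s,u}(x))du
\end{equation}
has a unique solution. It is a measurable function of the increments of $W$ on $[s,t]$, continuous in $(t,x)$ and $C^1$ in $x$. Put $t_j=\cT\la^{-j}$.

\begin{theorem}\label{thmB}
Suppose that (\ref{2.1}) and (\ref{2.3}) hold, $\sum_n\be(n)<\infty$, $\bar B\equiv0$, and $B$ has bounded derivatives in $x$ up to the third order. Then with probability one there is exactly one continuous path $V$ on $[0,\cT]$ such that $V(0)=x_0$ and
\begin{equation}\label{2.11}
V(t)=\phi_{t_{j+1},t}(V(t_{j+1}))\quad\mbox{for }t_{j+1}\le t\le t_j,\ j\ge0.
\end{equation}
The processes $V^\ve$ converge weakly to $V$ as $\ve\to0$. If $D_{ij}\equiv0$ for $i\ne j$, then $V$ is the diffusion with drift $\Gamma(x)$ and diffusion matrix $A(x,x)$.
\end{theorem}

The last assertion covers the case $B=B_\ell$ from Remark 2.3 of \cite{Ki}. In general the point $V(t_{j+1})$ depends on the flow that is applied to it in (\ref{2.11}). This is why we have to prove convergence of flows and not only of single trajectories. The example in Theorem \ref{thmS}(i) shows that the rate is sharp here too.

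\begin{remark}\label{rem}
Let $\xi$ be a stationary symmetric Markov chain on $\{-1,1\}$ in continuous time. Take $q_1(t)=t$, $q_2(t)=2t$, $x_0=0$ and $B=(y_1,2y_2)$. Then $V(t)=(\mathcal W(t),\mathcal W(2t))$, where $\mathcal W$ is a nondegenerate Brownian motion. The past of $V$ at time $1$ determines its first coordinate on $[1,2]$, while $V(1)$ does not. So $V$ is not Markov. It is not a semimartingale either, because this piece of path, known in advance, has infinite variation. The effect is the dependence of increments discovered in \cite{KV}.
\end{remark}

\section{Estimates and martingale approximation}\label{sec3}

From now on $c,C>0$ denote constants which may change from line to line. Likewise we allow $\gam(r)$ to be replaced by $C\gam(\max(cr-C,0))$, which is again nonincreasing and integrable. Note that $r\gam(r)\to0$ as $r\to\infty$.

\begin{lemma}\label{lem3}
For each large $N$ let $Y(u)=Y_N(u)$, $0\le u\le SN$, be a measurable vector process, bounded uniformly in $N$, and let $\cH_u=\cH^N_u$, $u\ge0$, be a filtration. Suppose that
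\begin{equation}\label{3.1}
\begin{aligned}
\|E(Y(u)|\cH_{u-r})\|_1&\le\gam(r),&&0\le r\le u,\\
\|Y(u)-E(Y(u)|\cH_{u+r})\|_1&\le\gam(r),&&r\ge0.
\end{aligned}
\end{equation}
Suppose also that for a continuous matrix function $\Sigma$ and each $t\le S$,
\begin{equation}\label{3.2}
\lim_{R\to\infty}\limsup_{N\to\infty}E\Big|\frac1N\iint_{u,v\le tN,\,|u-v|\le R}Y(u)\otimes Y(v)\,du\,dv-\Sigma(t)\Big|=0.
\end{equation}
Then $N^{-1/2}\int_0^{tN}Y(u)du$, $t\le S$, converges weakly to a centered Gaussian process with independent increments and covariance $\Sigma(t)$.
\end{lemma}

\begin{proof}
Let $u\le v$ and let $\cK\subset\cH_u$ be a $\sigma$-algebra. Replacing $Y(u)$ by its conditional expectation given $\cH_{(u+v)/2}$, and then conditioning $Y(v)$ on the same $\sigma$-algebra, we get from (\ref{3.1}) alone that
\begin{equation}\label{3.3}
\|E(Y(u)\otimes Y(v)|\cK)\|_1\le C\|Y\|_\infty\,\gam((v-u)/2).
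\end{equation}
In particular, $E|\int_IY|^2\le C|I|$ for every interval $I$.

Since $\sqrt N\gam(\del\sqrt N)\to0$ for each $\del>0$, we can choose $m=m(N)\to\infty$ and $L=L(N)$ with
\begin{equation}\label{3.4}
\sqrt N\gam(m)\to0,\qquad m/L\to0,\qquad L/\sqrt N\to0.
\end{equation}
Put $e_n=n(L+2m)$ and $\cK_n=\cH_{e_n+m}$, and define
\[
U_n=N^{-1/2}\int_{e_n-L}^{e_n}Y(u)du,\qquad M_n=E(U_n|\cK_n)-E(U_n|\cK_{n-1}).
\]
The $M_n$ are martingale differences. By (\ref{3.1}) and (\ref{3.4}),
\begin{equation}\label{3.5}
\sum_nE|U_n-M_n|\le C\sqrt N\gam(m)\to0,\qquad|U_n|+|M_n|\le CL/\sqrt N\to0.
\end{equation}

The same construction applies to the gaps $[e_{n-1},e_{n-1}+2m]$, $n\ge2$, with the $\sigma$-algebras $\cH_{e_{n-1}+3m}$. It gives martingale differences whose variances sum to $O(m/L)$. By Doob's inequality the gaps are negligible uniformly in $t$. The first gap and an incomplete block contribute $O(L/\sqrt N)$.

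We use the martingale invariance principle (\cite{EK}, Theorem 7.1.4): martingales whose jumps tend to zero uniformly, and whose predictable covariation tends in probability to a continuous deterministic function, converge to the Gaussian martingale with that covariance. It thus remains to show that
\begin{equation}\label{3.6}
\sum_{n:\,e_n\le tN}E(M_n\otimes M_n|\cK_{n-1})\to\Sigma(t)\quad\mbox{in probability}.
\end{equation}
By (\ref{3.5}) we may replace $M_n$ by $U_n$ here. Write $U_n\otimes U_n=P_n+P_n'$, where $P_n$ is the part of the double integral with $|u-v|\le R$. By (\ref{3.3}),
\[
\sum_n\|E(P_n'|\cK_{n-1})\|_1\le C\int_{R/2}^\infty\gam(r)dr.
\]
Next, $|P_n|\le CRL/N$, and (\ref{3.1}) gives $\sum_n\|P_n-E(P_n|\cK_n)\|_1\le CR\gam(m)$. The sum of the martingale differences $E(P_n|\cK_n)-E(P_n|\cK_{n-1})$ has second moment at most $CR^2L/N$. So, for fixed $R$, we may replace $E(P_n|\cK_{n-1})$ by $P_n$. Finally, $\sum_{e_n\le tN}P_n$ differs from the normalized integral in (\ref{3.2}) by at most $CR(m+R)/L+CRL/N$. Letting $N\to\infty$ and then $R\to\infty$ we obtain (\ref{3.6}).
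\end{proof}

\section{Limiting covariances}\label{sec4}

Here we prove Theorem \ref{thmA}(i). The argument does not use that $x$ and $B$ have the same dimension. Hence it suffices to treat one path, since several paths are handled by passing to the function $(B(x_1,y),\dots,B(x_n,y))$.

Extend $z$ continuously to $[0,\infty)$, let $N=1/\ve$ and set
\[
h_i(s)=b_i(z(s/N),s),\qquad G_i^N(t)=N^{-1/2}\int_0^{tN}h_i(s)ds,
\]
so that $G_z^\ve=\sum_iG^N_i$. We apply Lemma \ref{lem3} to the arrays
\begin{align}
Y(u)&=\big(\al_i^{-1}h_i(u/\al_i)\big)_{i\le k},&\cH_u&=\cF_u,&&u\le\al_k\cT N,\label{4.1}\\
Y(u)&=h_i(u),&\cH_u&=\cF_{q_i(u)},&&u\le\cT N\quad(i>k).\label{4.2}
\end{align}
The normalized integral of (\ref{4.1}) up to time $tN$ is $(G_i^N(t/\al_i))_{i\le k}$. All these arrays satisfy (\ref{3.1}) by (\ref{2.2}) and (\ref{2.4}).

We check (\ref{3.2}) for (\ref{4.1}), first in continuous time. Up to $O(R^2/N)$, the $(i,j)$ block of the normalized integral equals
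\[
\frac1{\al_i\al_j}\int_{-R}^Rdw\int_0^t\Pi_N(u,w)du,\qquad
\Pi_N(u,w)=h_i\Big(\frac{uN}{\al_i}\Big)\otimes h_j\Big(\frac{uN+w}{\al_j}\Big),
\]
where we put $h_j(s)=0$ for $s<0$. By (\ref{2.3}) the slow arguments in $\Pi_N$ may be replaced by $z(u/\al_i)$ and $z(u/\al_j)$.

Fix $u>0$. The times $\al_{i'}uN/\al_i$ and $\al_{j'}(uN+w)/\al_j$ stay at a bounded distance only if $\al_{i'}/\al_i=\al_{j'}/\al_j=\tau$, and then their difference is $\tau w$. Hence Assumption \ref{ass}(i) gives
\[
E\,\Pi_N(u,w)\to a_{ij}(z(u/\al_i),z(u/\al_j);w).
\]
If $u/u'$ avoids a finite set, then all times in $\Pi_N(u,w)$ drift away from all times in $\Pi_N(u',w)$. By the same assumption the covariances between these two matrices tend to zero. By bounded convergence,
\[
\int_0^t\Pi_N(u,w)du\to\int_0^ta_{ij}(z(u/\al_i),z(u/\al_j);w)du\quad\mbox{in }L^2.
\]
Moreover, (\ref{3.3}) with the slow arguments frozen at $x$ and $x'$ gives in the limit $|a_{ij}(x,x';w)|\le\gam(|w|)$. So the integral in (\ref{2.5}) converges, and (\ref{3.2}) holds with
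\begin{equation}\label{4.3}
\Sigma_{ij}(t)=\int_0^tD_{ij}(z(u/\al_i),z(u/\al_j))du.
\end{equation}

In discrete time the double integral is a sum over pairs of integers $(n,n')$, whose lag $w=\al_jn'-\al_in$ lies in $g\bbZ$. For a given $w$ the admissible values of $\al_in$ form a progression with step $\al_i\al_j/g$. The weight of a pair lies in $[0,1]$ and, away from the boundary, depends only on $w$. It equals $1$ for $|w|\le R-\al_k$ and $0$ for $|w|>R+\al_k$. The same argument therefore gives (\ref{4.3}) with the discrete measure $\mathfrak m_{ij}$.

For (\ref{4.2}) we argue in the same way with $\Pi_N(u,w)=h_i(uN)\otimes h_i(uN+w)$, where $w$ is an integer in discrete time. By (\ref{2.1}) the times again split into single times and pairs which drift apart. For almost all $(u,u')$ the times belonging to $u$ drift away from those belonging to $u'$. If $w\ne0$, then $q_i(uN+w)$ is a single time, so $E\,\Pi_N(u,w)\to0$ because $\int B_i\,d\mu(y_i)=0$. The lag $w=0$ is immaterial in continuous time, and in discrete time it gives $D_{ii}(z(u),z(u))$. Thus (\ref{3.2}) holds with (\ref{4.3}) for $j=i$.

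Consequently $(G_i^N)_{i\le k}$ converges, and so does each $G_i^N$ with $i>k$. It remains to prove that they converge jointly, to independent limits. Fix $\del\in(0,\cT)$ and form one long array. It runs first through (\ref{4.1}), and then through the arrays (\ref{4.2}) for $i=k+1,\dots,\ell$, each restricted to $[\del N,\cT N]$. Each piece uses its own group of coordinates, the other coordinates being zero.

By (\ref{2.1}), $q_i(\del N)-q_{i-1}(\cT N)\to\infty$. So for large $N$ the filtrations of the pieces join into one filtration, whose index in $\cF$ advances by at least $cr-C$ over a time $r$. The long array has length $O(N)$, and in its later pieces the original time is at least $\del N$. Hence (\ref{2.4}) gives (\ref{3.1}) for it, with $\gam$ depending on $\del$. Condition (\ref{3.2}) holds piece by piece.

The limit in Lemma \ref{lem3} has independent increments. Therefore $(G_i^N)_{i\le k}$ and the processes $G_i^N(t)-G^N_i(\del)$, $t\ge\del$, $i>k$, converge jointly to independent limits. Since each $G_i^N$ is tight and starts at $0$, we may let $\del\to0$. Summing over $i$ and using (\ref{4.3}) we arrive at (\ref{2.6}). \qed

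\section{Gaussian approximation of the slow motion}\label{sec5}

We prove Theorem \ref{thmA}(ii). Write $G^\ve=G^\ve_{\bar Z}$, and for a continuous path $v$ put
\[
\Delta^\ve(v,s)=\ve^{-1/2}\big(b(\bar Z(s)+\sqrt\ve\,v(s),s/\ve)-b(\bar Z(s),s/\ve)\big).
\]
By (\ref{1.1}) or (\ref{1.2}),
\begin{equation}\label{5.1}
Q^\ve(t)=G^\ve(t)+\int_0^t\Delta^\ve(Q^\ve,s)ds+O(\sqrt\ve),
\end{equation}
with a deterministic bound on the error. We have $|\Delta^\ve(v,s)|\le K|v(s)|$. So Gronwall's inequality gives $\sup|Q^\ve|\le C(\sup|G^\ve|+\sqrt\ve)$, and the integral in (\ref{5.1}) has Lipschitz constant at most $K\sup|Q^\ve|$. Hence $Q^\ve$ is tight as $\ve\to0$.

Consider
\[
J^\ve(v,t)=\int_0^t\big(\Delta^\ve(v,s)-\nabla\bar B(\bar Z(s))v(s)\big)ds,
\]
first for a deterministic $v$, and split $b=\bar B+\sum_ib_i$. The term with $\bar B$ cancels the linear term in the limit, by dominated convergence. The term with $b_i$ equals $\sqrt\ve\int_0^{t/\ve}Y(u)du$, where
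\[
Y(u)=b_i(\bar Z(\ve u)+\sqrt\ve\,v(\ve u),u)-b_i(\bar Z(\ve u),u).
\]
This process satisfies (\ref{3.1}) with $\cH_u=\cF_{q_i(u)}$, and $\|Y\|_\infty\le C\sqrt\ve$. By (\ref{3.3}) the second moment of this term is $O(\sqrt\ve)$. Since $J^\ve(v,\cdot)$ is Lipschitz uniformly in $\ve$, it follows that $\sup_t|J^\ve(v,t)|\to0$ in probability.

The map $v\mapsto J^\ve(v,\cdot)$ has Lipschitz constant at most $2K\cT$ in the uniform norm. Taking finite nets, we see that the convergence in probability is uniform over $v$ in any compact set. By tightness, $\sup_t|J^\ve(Q^\ve,t)|\to0$ in probability. Thus $Q^\ve$ solves (\ref{2.7}) with $G_{\bar Z}$ replaced by $G^\ve+o(1)$. The solution of this equation is a bounded linear function of the forcing term, and so (ii) follows from (i). \qed

\section{The diffusive time scale}\label{sec6}

In this section we prove Theorem \ref{thmB}, and now $N=\ve^{-2}$. The definition of $\be$ gives by induction the following fact.
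\begin{quote}
$(*)$ If $n$ time intervals are at distance at least $r$ from each other and from $0$, then the joint law of the restrictions of $\xi$ to them is within $n\be(r)$, in total variation, of the product of their $P$-laws.
\end{quote}

During the time $[n,n+1]$ the slow motion makes the step
\begin{equation}\label{6.1}
x\mapsto x+\ve F_n(x)+\ve^2H_n(x),\qquad F_n(x)=\int_n^{n+1}b(x,s)ds.
\end{equation}
In discrete time $H_n=0$. In continuous time (\ref{1.2}) and its variational equation show that $H_n$ and $\nabla H_n$ are bounded uniformly in $n$ and $\ve$, and that
\[
H_n(x)=\iint_{n<s<s'<n+1}\nabla b(x,s')b(x,s)\,ds\,ds'+O(\ve).
\]
Both $F_n$ and $H_n$ are functions of the collection $\omega_n$ of the restrictions of $\xi$ to the intervals $[q_i(n),q_i(n+1)]$, $i\le\ell$.

Call $[n_0,n_1]\subset[0,\cT N]$ a \emph{window} if $n_0,n_1$ are integers and $n_0<n_1\le\la n_0+2$. On a window we use the filtration $\cG_n=\sigma(\omega_{n'},\,n_0\le n'<n)$. Let $\tilde P$ be the law of the $\omega_n$'s when the $i$-th restrictions are taken from the $i$-th of $\ell$ independent processes with law $P$. Denote its expectation by $\tilde E$. Since $\bar B\equiv0$, we have $\tilde EF_n\equiv0$.

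Let $\be_{n,r}$ be the total variation distance between the conditional law of $(\omega_{n'})_{n+r\le n'<n_1}$ given $\cG_n$ and its $\tilde P$-law. Put $\be_{n,r}=0$ if $n+r\ge n_1$, and $F_n=0$ for $n\ge n_1$. For $n+r<n_1$ we have $r\le n_0+2$. So by (\ref{2.2}) the $2\ell$ intervals $[q_i(n_0),q_i(n)]$ and $[q_i(n+r),q_i(n_1)]$ are at distance at least $cr-C$ from each other and from $0$. Now $(*)$ gives, uniformly over windows,
\begin{equation}\label{6.2}
E\be_{n,r}\le\gam(r),\qquad\|E(F_{n+r}|\cG_n)\|_{C^2}\le C\be_{n,r},
\end{equation}
with $\gam$ nonincreasing and integrable. Conditional expectations of random fields are taken with respect to regular conditional distributions.

Let $\Phi_n(x)$ be the position at time $n$ of the slow motion which is at $x$ at time $n_0$. Let $U_n$ be a vector made of finitely many points $\Phi_n(x_\iota)$ and finitely many sums $\ve\sum_{n_0\le n'<n}F_{n'}(z_\iota)$, where $x_\iota$ and $z_\iota$ are fixed points. It is $\cG_n$-measurable and makes steps of the form (\ref{6.1}). We keep the notation $B,b,F_n,H_n$ for the corresponding vector fields on the product space, and we write $Ff=F\cdot\nabla f$.

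For $1\le m\le\infty$ and a smooth function $f$ set
\[
\chi_n=\sum_{0\le r<m}E(F_{n+r}|\cG_n),\qquad f_n=f+\ve\chi_nf.
\]
Then $\|\chi_n\|_{C^2}\le C\min(m,\sum_r\be_{n,r})$ and $E(\chi_{n+1}|\cG_n)-\chi_n=E(F_{n+m}-F_n|\cG_n)$. Hence
\begin{equation}\label{6.3}
E(f_{n+1}(U_{n+1})|\cG_n)-f_n(U_n)=E(T_1+T_2+T_3|\cG_n),
\end{equation}
where
\begin{gather*}
T_1=f(U_{n+1})-f(U_n)-\ve F_nf(U_n),\\
T_2=\ve\big(\chi_{n+1}f(U_{n+1})-\chi_{n+1}f(U_n)\big),\qquad T_3=\ve E(F_{n+m}|\cG_n)f(U_n).
\end{gather*}
Introduce the $\cG_n$-measurable variables
\[
\Delta_n=\ve^2E\Big(1+\sum_{r\geq0}\be_{n+1,r}\Big|\cG_n\Big)+\ve\be_{n,m}.
\]
By Taylor's formula, the modulus of (\ref{6.3}) is at most
\begin{equation}\label{6.4}
C(\|\nabla f\|_\infty+\|\nabla^2f\|_\infty)\Delta_n.
\end{equation}
We will take either $m=\infty$, in which case $\be_{n,m}=0$, or $m=m_\ve\to\infty$ with $\ve m_\ve\to0$ and $\gam(m_\ve)/\ve\to0$, as in (\ref{3.4}). In both cases $E\Delta_n\le C\ve^2$.

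\begin{lemma}\label{lem61}
The following holds for all small $\ve$ and all windows, with $h=(n_1-n_0)/N$.

(i) $Pr\{\max_n|\Phi_n(x)-x|\ge\del\}\le Ch\del^{-2}$ for all $x$ and $0<\del\le1$.

(ii) For each cube $\mathcal Q$ and $M,\Lambda>0$, the probability that some $\Phi_n$ has $\frac12$-H\"older seminorm on $\mathcal Q$ greater than $\Lambda$ is at most $Ch/M+C_{\mathcal Q}e^{CM}\Lambda^{-4d}$.
\end{lemma}

\begin{proof}
Fix a smooth function $0\le\varphi\le1$ which vanishes at $0$ and equals $1$ outside the open unit ball. For (i) take $U_n=\Phi_n(x)$, $m=\infty$ and $f=\varphi((\cdot-x)/\del)$. Then $f_{n_0}(U_{n_0})=0$. Let $\tau$ be the first $n$ with $|U_n-x|\ge\del$, or $n_1$ if there is none. In the first case $f=1$ and $\nabla f=0$ at $U_\tau$, so $f_\tau(U_\tau)=1$. In the second case $f_\tau(U_\tau)\ge0$, because $\chi_{n_1}=0$. Summing (\ref{6.3}) up to $\tau$ and using (\ref{6.4}) we get (i).

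For (ii) take $U_n=(\Phi_n(x),\Phi_n(x'))$, $m=m_\ve$ and $f(u,u')=|u-u'|^{4d}$. We have $|\ve\chi_nf|\le C\ve mf$, and so $f/2\le f_n\le2f$ for small $\ve$. In one step each point moves by $O(\ve)$, and the difference $u-u'$ changes by $O(\ve|u-u'|)$. Therefore $\chi_{n+1}(u)-\chi_{n+1}(u')$ changes by $O(\ve\|\chi_{n+1}\|_{C^2}|u-u'|)$, and
\[
|T_1|+|T_2|+|T_3|\le C\big(\ve^2+\ve^2\|\chi_{n+1}\|_{C^2}+\ve\be_{n,m}\big)f(U_n).
\]
By (\ref{6.3}), $\exp(-C\sum_{n'<n}\Delta_{n'})f_n(U_n)$ is a nonnegative supermartingale. The event $\Omega_M=\{\sum_n\Delta_n\le M\}$ does not depend on $x,x'$, and its probability is at least $1-Ch/M$. The maximal inequality gives
\[
Pr\big(\Omega_M\cap\{\max_n|\Phi_n(x)-\Phi_n(x')|\ge\Lambda|x-x'|^{1/2}\}\big)\le4e^{CM}\Lambda^{-4d}|x-x'|^{2d}.
\]
The dyadic grid of level $i$ in $\mathcal Q$ has $O(2^{id})$ pairs of neighbors, for which $|x-x'|^{2d}=O(2^{-2id})$. We sum over all levels, and Kolmogorov's chaining argument yields (ii).
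\end{proof}

Let $\phi^{\ve,j}_t(x)$, $t_{j+1}\le t\le t_j$, be the position at time $tN$ of the slow motion which is at $x$ at time $[t_{j+1}N]$. Up to $O(\ve)$ this is $\Phi_{[tN]}(x)$ for the window $[[t_{j+1}N],[t_jN]]$. Put $W^\ve(t,x)=\ve\int_0^{tN}b(x,s)ds$, and fix a dense sequence $z_1,z_2,\dots$ in $\bbR^d$.

\begin{lemma}\label{lem62}
For each $j$ the flow $\phi^{\ve,j}$, with the topology of locally uniform convergence in $(t,x)$, and the increments of all $W^\ve(\cdot,z_\iota)$ on $[t_{j+1},t_j]$ converge jointly in law to $\phi_{t_{j+1},\cdot}$ and the increments of the $W(\cdot,z_\iota)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem61}(ii) it suffices to prove that each process $U_{[tN]}$ converges to the corresponding process built from (\ref{2.10}). The latter is a diffusion, whose generator we denote by $\cL$. Its diffusion matrix consists of the blocks $A(u,u')$, where $u,u'$ run over the moving points and the fixed points $z_\iota$. Its drift is $\Gamma$ for the moving points and $0$ for the other coordinates. A nonnegative matrix function with bounded second derivatives has a Lipschitz square root, so the martingale problem for $\cL$ is well posed (\cite{SV}, Theorems 5.2.3 and 6.3.4).

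Take $m=m_\ve$. Let $\sigma$ be a stopping time and $\sigma'=\min(\sigma+[\theta N],n_1)$, where $\theta>0$. Apply (\ref{6.3}) and (\ref{6.4}) from time $\sigma$ on to $f=\varphi((\cdot-U_\sigma)/\del)$. Bounding $\be_{n+1,r}$ by $1$ for $r<R$, we obtain
\[
Pr\{|U_{\sigma'}-U_\sigma|\ge\del\}\le C_\del\Big(\ve m+R\theta+\sum_{r\ge R}\gam(r)+\gam(m)/\ve\Big).
\]
This tends to zero as $\ve\to0$, then $\theta\to0$, and then $R\to\infty$. By Aldous' criterion \cite{Al} the processes $U_{[tN]}$ are tight. Their jumps are $O(\ve)$, so all limits are continuous.

Now let $f$ be smooth with compact support, fix $R$, and set
\[
K_n=H_nf+\tfrac12\nabla^2f(F_n,F_n)+\sum_{r=1}^RF_n(F_{n+r}f).
\]
We have $T_1=\ve^2(H_nf+\frac12\nabla^2f(F_n,F_n))(U_n)+O(\ve^3)$ and $T_2=\ve^2F_n(\chi_{n+1}f)(U_n)+O(\ve^3\|\chi_{n+1}\|_{C^2})$. Since $F_n$ and $U_n$ are $\cG_{n+1}$-measurable, (\ref{6.2}) shows that (\ref{6.3}) equals
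\begin{equation}\label{6.5}
\ve^2E(K_n(U_n)|\cG_n)+\ve^2e_n,\qquad E|e_n|\le C\sum_{r\ge R}\gam(r)+o(1).
\end{equation}
The random function $K_n$ is bounded and Lipschitz uniformly in $n$ and $\ve$, and it depends only on $\omega_n,\dots,\omega_{n+R}$. Hence for $n\ge n_0+r$,
\begin{equation}\label{6.6}
E\big|E(K_n(U_n)|\cG_{n-r})-(\tilde EK_n)(U_{n-r})\big|\le C_R(\ve r+\gam(r)).
\end{equation}

Let $n<n_1-R$. In continuous time
\[
K_n=\int_n^{n+1}ds\int_s^{n+R+1}b(\cdot,s)\big(b(\cdot,s')f\big)ds'+O(\ve).
\]
By (\ref{2.1}), the $\tilde P$-law of the fast arguments at times $s$ and $s+w$ tends to $\nu_w$ in total variation as $s\to\infty$. Also, (\ref{2.9}) means precisely that
\[
\cL f=\int_0^\infty dw\int B(\cdot,y)\big(B(\cdot,y')f\big)d\nu_w.
\]
In discrete time $\cL f$ is the corresponding sum over $w\ge1$ plus the term $\frac12\int\nabla^2f(B,B)d\mu^\ell$, which equals $\frac12\tilde E\nabla^2f(F_n,F_n)$. In both cases, since $n_0\to\infty$,
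\begin{equation}\label{6.7}
\|\tilde EK_n-\cL f\|_\infty\le C\sum_{r\ge R-1}\gam(r)+o(1)
\end{equation}
uniformly in $n$.

Multiply (\ref{6.3}) by a bounded continuous functional of the path $U$ up to time $[sN]$, take expectations, and sum over $[sN]\le n<[tN]$. The first $r$ and the last $R$ terms are negligible, and $|f_n-f|\le C\ve m\to0$. Use (\ref{6.5})--(\ref{6.7}) and let $\ve\to0$, then $r\to\infty$, and then $R\to\infty$. We find that every limit of $U_{[tN]}$ solves the martingale problem for $\cL$.
\end{proof}

It remains to join the windows, which accumulate at time $0$. Let $\theta=1/(4d+3)$ and $t=t_j\le1$. The $j$-th window, if it is not empty, has $h\le t$. Apply Lemma \ref{lem61}(i) with $\del=t^\theta$ at the $O(t^{-4d\theta})$ points of a $t^{4\theta}$-net in the unit ball around $x_0$. Apply Lemma \ref{lem61}(ii) with $M=1$ and $\Lambda=t^{-\theta}$. Outside an event of probability $Ct^\theta$, no point of this ball is displaced by more than $3t^\theta$ during the window.

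The numbers $t_j^\theta$ decrease geometrically. So induction over the windows, starting from the earliest one, gives for all large $J$ and small $\ve$,
\begin{equation}\label{6.8}
Pr\Big\{\max_{n\le t_JN}|X^\ve(n)-x_0|>Ct_J^\theta\Big\}\le Ct_J^\theta.
\end{equation}
On $[t_J,\cT]$ the path $V^\ve$ is obtained from $X^\ve([t_JN])$ by composing finitely many tight flows. Together with (\ref{6.8}) this shows that $V^\ve$ is tight.

By Theorem \ref{thmA}(i) with $\ve^2$ in place of $\ve$, and Proposition \ref{prop}(b), the processes $W^\ve(\cdot,z_\iota)$ converge jointly on all of $[0,\cT]$ to $W(\cdot,z_\iota)$. Consider any joint limit $(V,(\psi^j)_{j\ge0},W)$ of $V^\ve$, of all the flows $\phi^{\ve,j}$ and of these processes. By Lemma \ref{lem62}, $\psi^j$ and the increments of $W$ on $[t_{j+1},t_j]$ have the same joint law as $\phi_{t_{j+1},\cdot}$ and these increments. The latter flow is a measurable function of these increments, so $\psi^j=\phi_{t_{j+1},\cdot}$ almost surely. Composition is continuous for locally uniform convergence. Hence $V$ satisfies (\ref{2.11}), and $V(0)=x_0$.

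We now prove uniqueness. The inequalities of Burkholder and Gronwall, applied to the variational equation of (\ref{2.10}), give for all $p\ge2$,
\[
\|\nabla\phi_{s,t}(x)-I\|_p\le C_p\sqrt{t-s},\qquad\|\nabla\phi_{s,t}(x)-\nabla\phi_{s,t}(x')\|_p\le C_p\sqrt{t-s}\,|x-x'|.
\]
By Kolmogorov's theorem with $p>d$, the variables $\Lambda_j=\sup_{|x-x_0|\le1}|\nabla\phi_{t_{j+1},t_j}(x)-I|$ satisfy $E\Lambda_j\le C\sqrt{t_j}$. So $\Lambda_*=\prod_j(1+\Lambda_j)<\infty$ almost surely.

On this event let $V$ be any continuous solution of (\ref{2.11}) with $V(0)=x_0$. Take $j$ so large that $|V(t)-x_0|\le\frac12$ for $t\le t_j$, and take $J>j$ with $\Lambda_*|V(t_J)-x_0|\le\frac12$. By induction, the orbit started from $x_0$ at time $t_J$ is within $\Lambda_*|V(t_J)-x_0|$ of $V$ at the times $t_J,\dots,t_j$. In particular, at these times it lies in the unit ball around $x_0$. Therefore
\[
V(t_j)=\lim_{J\to\infty}\phi_{t_{j+1},t_j}\circ\dots\circ\phi_{t_J,t_{J-1}}(x_0).
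\]
Thus $V$ is unique and is a measurable function of $W$. All limits of $V^\ve$ have the same law, which proves the convergence.

Finally, if $D_{ij}\equiv0$ for $i\ne j$, then $W$ is a Brownian vector field on all of $[0,\cT]$. The solution of (\ref{2.10}) started from $x_0$ at time $0$ then satisfies (\ref{2.11}), and so it coincides with $V$. \qed

\section{Applications and counterexamples}\label{sec7}

\begin{proof}[Proof of Proposition \ref{prop}]
For $0\le r\le t$ put
\[
n=[\min(r,(q_i(t)-q_{i-1}(t))/2)],\qquad u=q_i(t)-n.
\]
By (\ref{2.2}), $n\ge cr-C$. Also $u\ge q_{i-1}(t)+n$ and $\cF_{q_i(t)-r}\subset\cF_u$. So the first inequality in (\ref{2.4}) follows from a bound on $\|E(b_i(x,t)|\cF_u)\|_1$ by a nonincreasing summable function of $n$.

(b) This norm is at most $C\be(n)$, since the first $i-1$ fast arguments are $\cF_u$-measurable and $\int B_id\mu(y_i)=0$. The second inequality in (\ref{2.4}) is trivial, and Assumption \ref{ass}(i) follows from $(*)$.

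(c) Each $B_i$ is a finite sum of products whose last factor is centered. For a bounded centered $g$, the $L^1$ norm of $E(g(\xi(u+n))|\cF_u)$ is at most $4\|g\|_\infty$ times the strong mixing coefficient at distance $n$. This gives (\ref{2.4}). In terms of the new bounded process $B$ is continuous in $y$. Weak convergence in Assumption \ref{ass}(i) can be tested on products, for which it follows from strong mixing.

(a) The sequence $\eta(n)=\eta_{p,0}(n)$ is nonincreasing, and $\zeta_1(n')\le2\zeta_1(n)$ for $n'\ge n$. Replacing all fast arguments by their conditional expectations bounds the second norm in (\ref{2.4}) by $C\zeta_1([r])^\ka$.

For the first norm let $\Psi=(\xi(q_1(t)),\dots,\xi(q_{i-1}(t)))$ and $\tilde\Psi=E(\Psi|\cF_u)$. Replacing $\Psi$ by $\tilde\Psi$ costs $C\zeta_1(n)^\ka$. The conditional expectation then becomes $h(\tilde\Psi)$, where
\[
h(\psi)=\int B_i(x,\psi,y)\,Pr\big(\xi(q_i(t))\in dy\,|\,\cF_u\big).
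\]
This random function is $\ka$-H\"older with a deterministic constant, and $\|h(\psi)\|_p\le C\eta(n)$ for each $\psi$. For $0<\del\le1$, comparison with the nearest point of the lattice $\del\bbZ^{(i-1)\wp}$ gives
\[
|h(\tilde\Psi)|\le C\del^\ka+C(1+|\tilde\Psi|)\Big(\sum_{\psi\in\del\bbZ^{(i-1)\wp}}\frac{|h(\psi)|^p}{(1+|\psi|)^p}\Big)^{1/p}.
\]
Since $p\ge2$ and $p>\vr$, H\"older's inequality yields $E|h(\tilde\Psi)|\le C(\del^\ka+\eta(n)\del^{-\vr/p})$. Optimizing over $\del$ we get the bound $C\eta(n)^{p\ka/(p\ka+\vr)}$, which is summable by (\ref{2.8}).

For Assumption \ref{ass}(i) it suffices to consider products of bounded H\"older functions $g_j(\xi(t_j),\xi(t_j+w_j))$ with $w_j\ge0$ and $0=t_0<t_1<\dots<t_r$. Let now $n=[(t_r-t_{r-1})/3]$. Since $\zeta_1(n)\to0$, the first $r-1$ factors are $\cF_{t_r-n}$-measurable up to $o(1)$ in $L^1$. The conditional expectation of the last factor given $\cF_{t_r-n}$ is within $C\eta_{p,w_r}(n)$ of $\int g_rd\mu_{w_r}$ in $L^1$. Induction on $r$ completes the proof.
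\end{proof}

\begin{proof}[Proof of Theorem \ref{thmS}]
(i) Examples of this kind are classical (see \cite{Da} and \cite{DMR}), and we give a short one for an arbitrary prescribed rate. Let $p_j=g(j-1)-g(j)$, $j\geq1$. Take a Poisson collection of intervals in $\bbZ$ in which each interval of $j$ points has intensity $p_j/j$. Give each interval an independent symmetric sign and an independent uniform mark. Let $\xi(n)$ be the sign of the interval with the largest mark among those containing $n$, and let $\xi(n)=0$ if there are none.

The mean number of intervals containing two given points at distance $n$ is
\[
\pi(n)=\sum_j(j-n)^+p_j/j\le g(n).
\]
Resampling the intervals which contain both $t$ and $t+n$ makes the process after time $t+n$ independent of $\cF_t$. It changes this process with probability at most $2g(n)$. Hence $\be(n)\le2g(n)$.

Write $n\sim n'$ if $\xi(n)$ and $\xi(n')$ take their sign from the same interval. We have $0\sim w$ whenever exactly one interval meets $\{0,w\}$ and it contains both points. So $Pr\{0\sim w\}\ge e^{-2}\pi(|w|)$, and
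\[
\sum_{w\in\bbZ}\pi(|w|)=\sum_jjp_j=\sum_ng(n)=\infty.
\]
Given the intervals and the marks, $S_N=\sum_{n<N}\xi(n)$ is a weighted sum of independent signs with variance $\sigma_N^2=\#\{0\le n,n'<N:n\sim n'\}$. By the ergodic theorem $\sigma_N^2/N\to\infty$ almost surely. By the Paley--Zygmund inequality $Pr\{|S_N|\ge\sigma_N/2\}\ge3/16$. So $N^{-1/2}S_N$ is not tight, and we take $B=y_1$ on $[-1,1]$.

(ii) Let $\wp\ge\max(4,8a)$ and let $\mu$ be uniform on $[-1,1]^\wp$. Put $N_j=16^j$ and $s_j(y,y')=\sin(2^j\langle y,y'\rangle)$, $j\ge1$. For $N_j\le n<2N_j$ let the pair $(\xi(n),\xi(2n))$ have density $1+s_j$ with respect to $\mu\times\mu$. These pairs are disjoint, and their marginals are $\mu$ because $s_j$ is odd in each variable. Let all other $\xi(n)$ have law $\mu$, and let all pairs and remaining variables be independent.

By Plancherel's theorem the kernel $e^{iM\langle y,y'\rangle}$ has norm $O(|M|^{-\wp/2})$ on $L^2(\mu)$. So a pair of level $j$ has maximal correlation $O(N_j^{-\wp/8})$. The maximal correlation between the two sides of a family of independent pairs is the supremum of the individual ones (the Cs\'aki--Fischer theorem, see \cite{Br}, Theorem 6.1). Only pairs with $2N_j>r$ can bridge a gap of length $r$. Thus the maximal correlation coefficient of $\xi$, which dominates the strong mixing one, is $O(r^{-\wp/8})$.

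Let $B=\sum_jj^{-2}2^{-j}s_j$ on the support of $\mu\times\mu$, extended to a bounded Lipschitz function. Then $\bar B=0$. The product formula for sines and the kernel bound show that $\int s_is_j\,d\mu^2$ equals $\frac12+O(4^{-j})$ for $i=j$, and $O(4^{-j})$ uniformly in $i\ne j$. Hence for $N_j\le n<2N_j$,
\[
EB(\xi(n),\xi(2n))=\tfrac12j^{-2}2^{-j}+O(4^{-j}).
\]
These terms are independent and bounded. So for $\ve=1/N_j$ the increment $Q^\ve(2)-Q^\ve(1)$ has bounded variance, while its mean is asymptotic to $j^{-2}2^{j-1}\to\infty$.
\end{proof}

\section{Concluding remarks}\label{sec8}

Two questions remain open. First, we have proved Theorem \ref{thmB} only under absolute regularity. The filtration $\cG_n$ on a window interleaves $\ell$ pasts with $\ell$ futures, and Assumption \ref{ass} does not control such conditioning. So, unlike Theorem \ref{thmA}, it does not cover general H\"older observables of hyperbolic systems.

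Second, the process in Theorem \ref{thmS}(ii) is not stationary, which the setup of \cite{Ki} and of this paper allows. We do not know whether summable strong mixing coefficients suffice in Theorem \ref{thmA} for a stationary process and a H\"older function $B$ which is not of the product type in Proposition \ref{prop}(c).

\end{document}
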